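\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{The Szeg\H{o} curve and the zeros of Laguerre polynomials with arbitrary complex parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate every zero of the Laguerre polynomial $L_n^{(\alpha)}$ to within a bounded number of local spacings, with a bound that depends neither on the degree $n$ nor on the complex parameter $\alpha$. When $\alpha/n\to-1$, this turns the weak asymptotics of D\'{\i}az Mendoza and Orive into a statement about each zero, valid for complex parameters, with the optimal rate of approach to the Szeg\H{o} curve and its level curves.
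\end{abstract}

\section{Introduction}

For $n\ge1$ and $\alpha\in\C$, the Laguerre polynomial
\begin{equation}\label{expl}
L_n^{(\alpha)}(z)=\sum_{j=0}^n\binom{n+\alpha}{n-j}\frac{(-z)^j}{j!}
\end{equation}
has degree $n$ and solves the equation
\begin{equation}\label{ode}
zy''+(\alpha+1-z)y'+ny=0
\end{equation}
(see \cite[Ch.~V]{Sz75}). It vanishes at the origin exactly when $\alpha$ belongs to $\Sn=\{-1,\dots,-n\}$, and for $\alpha=-k\in\Sn$ it is a multiple of $z^kL_{n-k}^{(k)}(z)$. We assume from now on that $\alpha\notin\Sn$, so that all the zeros are simple.

The zeros of $L_n^{(\alpha_n)}(nz)$ with $\alpha_n/n\to A$ have been studied separately in several ranges. For real parameters and $A<-1$ they approach an arc \cite{SV,MMO,KM01}. For $-1<A<0$, Kuijlaars and McLaughlin \cite{KM04} showed that they approach an interval and a loop, and discovered that the loop depends on how close $\alpha_n$ is to the integers. Non-real limits $A$ were treated by Atia, Mart\'{\i}nez-Finkelshtein, Mart\'{\i}nez-Gonz\'alez and Thabet \cite{AMMT}. The papers \cite{KM01,KM04,AMMT} also give strong asymptotics. Complete expansions in certain ranges of the parameter are found in \cite{Du01,Du26,DGRS}.

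At $A=-1$ the two turning points of the rescaled equation merge. This case includes the partial sums of the exponential series ($\alpha_n=-n-1$), whose rescaled zeros tend, by Szeg\H{o}'s theorem \cite{Sz24}, to the member $\Gamma_0$ of the family
\[
\Gamma_r=\{z:\ |ze^{1-z}|=e^{-r},\ |z|\le1\},\qquad 0\le r\le\infty .
\]
Detailed asymptotics are known for the partial sums \cite{KKMM} and for fixed non-integer $n+\alpha_n$ \cite{DK}. For general real sequences with $\alpha_n/n\to-1$, D\'{\i}az Mendoza and Orive \cite{DO} proved that if
\begin{equation}\label{limdist}
\dist(\alpha_n,\Sn)^{1/n}\longrightarrow e^{-r},
\end{equation}
then the normalized zero counting measures converge weakly to
\[
d\nu_r=\frac1{2\pi i}\,\frac{1-z}{z}\,dz\quad\text{on }\Gamma_r\qquad(\nu_\infty\text{ is the unit mass at }0).
\]
As far as we know, this is still the most general result for $A=-1$; see the recent account in \cite{AMM}. It gives no rate, and it leaves $o(n)$ zeros unaccounted for.

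In this paper we prove one inequality which holds for all $n$ and all complex $\alpha$, and which places each zero next to an explicit point. No limit is assumed, so the transitions between the ranges above are included. We use the Liouville--Green transformation \cite{Ol} and the description of trajectories in \cite{AMMT,KM01,KM04,MMO}. As in \cite{DO}, the position of the loop is read from the value of the polynomial at the origin. Uniformity in $\alpha$ comes from the fact that a suitable amplitude is almost constant along trajectories. The maximum principle then replaces the local analysis at the turning points.

The results are stated in Section 2. Section 3 presents the tools, and Section 4 contains the proofs.

\section{Main Results}

Conjugating $\alpha$ conjugates the zeros, so we assume $\Im\alpha\ge0$. Put
\[
N=n+\tfrac12,\qquad A=\frac{\alpha}{N},\qquad p(z)=L_n^{(\alpha)}(Nz),
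\]
\[
D(z)=(z-A)^2-4z=(z-\zeta_-)(z-\zeta_+),\qquad \zeta_\pm=\bigl(1\pm\sqrt{1+A}\bigr)^2,
\]
with the root in the closed first quadrant. Then $|\zeta_-|\le|\zeta_+|$, $|\zeta_+|\ge1$ and $\zeta_-\zeta_+=A^2$. Let $d_A$ be the distance defined by the length element
\[
\frac{|D(z)|^{1/2}}{2\pi|z|}\,|dz| .
\]
A \emph{trajectory} is a curve on which $\Re\int\sqrt{D}\,dz/z$ is constant. The following facts are known; see \cite{MMO}, \cite[\S3]{KM01}, \cite[Theorem 1.1]{KM04} and \cite[\S2, Theorem 1 and Lemma 2]{AMMT}. They define a path $\gamma_A$ from $\zeta_-$ to $\zeta_+$.
\begin{itemize}
\item If $A\ge0$, $\gamma_A$ is the segment $[\zeta_-,\zeta_+]$.
\item If $-1\le A<0$, a trajectory leaves $\zeta_-$, surrounds the origin and returns to $\zeta_-$. The path $\gamma_A$ is this loop, run clockwise, followed by $[\zeta_-,\zeta_+]$.
\item If $A<-1$, two trajectories join $\zeta_-$ to $\zeta_+$, and together they surround the origin. The path $\gamma_A$ is the one that crosses the negative semiaxis.
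\item If $\Im A>0$, $\gamma_A$ is the only trajectory joining $\zeta_-$ to $\zeta_+$. There are also trajectories $\sigma_0$ and $\sigma_-$ from $\zeta_-$ to $0$ and to $-i\infty$, and $\sigma_+$ from $\zeta_+$ to $-i\infty$. They bound a domain $\mathcal T$ which $\int\sqrt D\,dz/z$ maps conformally onto a vertical strip, with sides $\sigma_0\cup\gamma_A\cup\sigma_+$ and $\sigma_0\cup\sigma_-$.
\end{itemize}
In every case $\gamma_A$ has $d_A$-length $1$. We parametrize it by arc length, $\gamma_A(t)$, $0\le t\le1$, and write $\mu_A$ for the arc-length measure. There is a branch $R$ of $\sqrt D$ in $\C\setminus\gamma_A$ with $R(z)\sim z$ at infinity and $R(0)=-A$, and
\begin{equation}\label{cauchy}
d\mu_A=\frac{R_l(z)}{2\pi iz}\,dz,\qquad H(z):=\int\frac{d\mu_A(t)}{z-t}=\frac{z-A-R(z)}{2z}.
\end{equation}
The subscripts $l$ and $r$ denote boundary values on the left and right of $\gamma_A$.

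The next lemma extends Szeg\H{o}'s map $ze^{1-z}$ to other values of $A$.

\begin{lemma}\label{lem:map}
Let $\Re A<0$. There are a domain $G_A\ni0$, disjoint from $\gamma_A$, and a conformal map $\Phi_A$ of the unit disk onto $G_A$, continuous up to the boundary, with $\Phi_A(0)=0$ and $\Phi_A(1)=\zeta_-$, whose inverse $\phi_A$ satisfies $z\phi_A'/\phi_A=-R/A$. Moreover,
\begin{equation}\label{tri}
d_A\bigl(\gamma_A(t),\Phi_A(e^{-2\pi is})\bigr)\le|t+sA|,\qquad s,t\in[0,1].
\end{equation}
For $A=-1$, $G_A$ is the interior of $\Gamma_0$ and $\phi_A(z)=ze^{1-z}$.
\end{lemma}

Now set
\[
\delta=\min\{1,\dist(\alpha,\Sn)\}.
\]
If $\delta<1/4$, let $-k$ be the point of $\Sn$ nearest to $\alpha$. Otherwise let $k=0$. Define
\[
\hat z_j=\begin{cases}\Phi_A\bigl(\delta^{1/k}e^{-2\pi ij/k}\bigr),&1\le j\le k,\\[2pt]
\gamma_A(j/N),&k<j\le n.\end{cases}
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $n\ge1$ and every $\alpha\notin\Sn$, the zeros $z_1,\dots,z_n$ of $L_n^{(\alpha)}(Nz)$ can be numbered so that
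\[
d_A(z_j,\hat z_j)\le\frac Cn,\qquad j=1,\dots,n .
\]
\end{theorem}

\begin{remark}
The points $\gamma_A(j/N)$ are $1/N$ apart along the curve, so each zero is located to within a bounded number of spacings. This is the best order for the approximation of $\gamma_A$ by $n$ points: for fixed $A$, a ball of radius $s$ has $\mu_A$-measure $O(s)$. We have not tried to compute $C$.
\end{remark}

Near $A=-1$ the result can be expressed with Euclidean distances and the single map $\Phi=\Phi_{-1}$.

\begin{theorem}\label{thm:szego}
There are absolute constants $\eps_0>0$ and $C$ with the following property. Suppose that $\eps=(1+|n+\alpha|)/n\le\eps_0$, and let $-m$ be a point of $\Sn$ nearest to $\alpha$. Then the zeros of $L_n^{(\alpha)}(nz)$ can be numbered so that
\[
\bigl|z_j-\Phi(\delta^{1/m}e^{2\pi ij/m})\bigr|\le C\sqrt\eps\quad(j\le m),\qquad |z_j-1|\le C\sqrt\eps\quad(j>m).
\]
The order $\sqrt\eps$ is optimal. Along any sequence with $\eps\to0$ and $|n+\alpha|\to\infty$, some zero is at distance at least $(\sqrt2-o(1))\sqrt\eps$ from $\overline{G_{-1}}$.
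\end{theorem}

\begin{corollary}\label{cor}
Let $\alpha_n\in\C\setminus\Sn$ and $\alpha_n/n\to-1$. The normalized zero counting measures of $L_n^{(\alpha_n)}(nz)$ converge weakly if and only if \eqref{limdist} holds for some $r\in[0,\infty]$, and then the limit is $\nu_r$. In that case all the zeros approach $\Gamma_r\cup\{1\}$. If $r>0$, every sufficiently small disk about $1$ eventually contains exactly $n-m$ zeros, with $m=m_n$ as in Theorem \ref{thm:szego}.
\end{corollary}

The weak convergence to $\nu_r$ for real $\alpha_n$ is the main theorem of \cite{DO}.

The proof of Theorem \ref{thm:main} rests on strong asymptotics which are also uniform in $\alpha$. With $b=|\zeta_+-\zeta_-|$, let
\[
\ell_\pm(s)=N\,\frac{s^{3/2}(s+b)^{1/2}}{s+|\zeta_\pm|},\qquad \lambda(z)=\min_\pm\ell_\pm(|z-\zeta_\pm|),\qquad B_K=\{\lambda\le K\}.
\]
The functions $\ell_\pm$ increase, so $B_K$ is the union of two disks centered at $\zeta_\pm$. In $\C\setminus\gamma_A$ define
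\[
\Psi(z)=\frac{(-N)^n}{n!}\,R(z)^{-1/2}\exp\Bigl(N\int\log(z-t)\,d\mu_A(t)\Bigr).
\]
This function is single-valued, because $N-\frac12$ is an integer. We choose the branch with $p/\Psi\to1$ at infinity, and any branch inside the loop if there is one.

\begin{theorem}\label{thm:strong}
There are absolute constants $c,C>0$ such that every $z\notin\gamma_A$ with $\lambda(z)\ge C$ can be joined to $\infty$ or to $0$ in the complement of $\gamma_A\cup B_{c\lambda(z)}$. Put $\kappa=1$ if it can be joined to $\infty$, and $\kappa=p(0)/\Psi(0)$ otherwise. Then
\[
p(z)=\Psi(z)\Bigl(\kappa+O\bigl(\lambda(z)^{-1}+e^{-2\pi Nd_A(z,\gamma_A)}\bigr)\Bigr).
\]
At the points of $\gamma_A$ where $\lambda\ge C$,
\[
p=\Psi_l\,\bigl(\kappa_l+O(\lambda^{-1})\bigr)+\Psi_r\,\bigl(\kappa_r+O(\lambda^{-1})\bigr).
\]
The implied constants are absolute.
\end{theorem}

\begin{remark}
For $|\alpha|\ge1$, the number $|p(0)/\Psi(0)|$ is comparable to $\delta$. When $\delta$ is small, the first formula may therefore give only an upper bound in the inner region. There it is replaced by \eqref{radial} below.
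\end{remark}

\section{On Liouville--Green amplitudes}

We write $\gamma=\gamma_A$. The letters $c,C$ denote positive constants, which are absolute unless they depend on parameters already fixed in the argument. The notation $X\asymp Y$ means $cY\le X\le CY$.

Let $\vartheta=z\,d/dz$. By \eqref{ode}, the function $W=z^{\alpha/2}e^{-Nz/2}p$ satisfies $\vartheta^2W=\frac14N^2DW$. Put
\[
\xi=N\int\log(z-t)\,d\mu_A(t)+\frac\alpha2\log z-\frac N2z,\qquad Y=\frac{n!}{(-N)^n}R^{1/2}W .
\]
By \eqref{cauchy}, $d\xi=-\frac N2R\,dz/z$. We call lengths measured with $|d\xi|$ \emph{flat}; the flat distance is $d^*=\pi Nd_A$. Locally away from the origin, $v=\Re\xi$ is continuous and subharmonic, and $\Delta v$ is twice the flat length on $\gamma$.

The Liouville transformation \cite[Ch.~6]{Ol} gives $Y_{\xi\xi}=(1+\psi)Y$, where
\begin{equation}\label{psi}
\psi=-\frac12\{\log z,\xi\}=\frac1{N^2D}\left(\frac{\vartheta^2D}{D}-\frac54\Bigl(\frac{\vartheta D}{D}\Bigr)^2\right)
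\end{equation}
and $\{\cdot,\cdot\}$ is the Schwarzian derivative. The amplitudes $a_\pm=\frac12(Y\pm Y_\xi)$ never vanish together, and they satisfy
\begin{equation}\label{system}
Y=a_++a_-,\qquad da_\pm=\pm\bigl(a_\pm+\tfrac12\psi Y\bigr)d\xi .
\end{equation}
We normalize them as $g=a_+e^{-\xi}$ and $h=a_-e^{-\xi}$. Explicitly,
\begin{equation}\label{gh}
g+h=\frac p\Psi,\qquad g-h=-\frac{2}{NR\Psi}\left[zp'+\Bigl(\frac{\alpha-Nz}2+\frac{zD'}{4D}\Bigr)p\right].
\end{equation}
Hence $g$ and $h$ are holomorphic in $\overline\C\setminus\gamma$, with $g(\infty)=1$ and $h(\infty)=0$. If $A\neq0$, then $g(0)=p(0)/\Psi(0)$ and $h(0)=0$. On $\gamma$ the function $R$ changes sign, so
\begin{equation}\label{jump}
\Psi_lh_l=\Psi_rg_r,\qquad \Psi_rh_r=\Psi_lg_l,\qquad|\Psi_l|=|\Psi_r| .
\end{equation}
In particular, $F=\frac12\log(|g|^2+|h|^2)$ is continuous in $\overline\C\setminus\{\zeta_\pm\}$. From \eqref{system} we get
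\begin{equation}\label{dg}
dg=\tfrac12\psi(g+h)\,d\xi,\qquad d(he^{2\xi})=-\tfrac12\psi(g+h)e^{2\xi}\,d\xi,
\end{equation}
and, along any path,
\begin{equation}\label{dF}
|dF|\le2|\Re d\xi|+|\psi\,d\xi| .
\end{equation}
The first term in \eqref{dF} vanishes along trajectories.

The quadratic differential $-Dz^{-2}dz^2$ has a pole of order four at infinity. Therefore (see \cite[\S\S10--11]{St}) there is a domain $\mathcal H$ which a primitive of $\sqrt D/z$ maps conformally onto the right half-plane. Its boundary is an unbounded chain of trajectories through at least one of $\zeta_\pm$.

Let $\rho_\pm(K)$ be the radii of the two disks that form $B_K$. We call $K$ \emph{admissible} if $\rho_\pm(K)\notin(|\zeta_\pm|/2,\,2|\zeta_\pm|)$ for both signs.

\begin{lemma}\label{lem:geom}
Let $K\ge1$.
\begin{itemize}
\item[(a)] $|\psi|\le C\lambda^{-2}$.
\item[(b)] Each $z_0\ne0,\zeta_\pm$ has a neighborhood, its \emph{chart}, which an analytic continuation of $\xi$ maps conformally onto a square with center $\xi(z_0)$ and horizontal and vertical sides of length $c\lambda(z_0)$. In the chart, $\lambda\asymp\lambda(z_0)$. If $\gamma$ meets the chart, it does so in a single vertical segment, and $v$ is a constant plus the distance to that segment.
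\item[(c)] The interval $[K,256K]$ contains an admissible number. If $K$ is admissible, $\partial B_K$ has flat length at most $6\pi K$. For any $K$, $\gamma\cap B_K$ has flat length at most $CK$. If $|\alpha|\ge8K$, each point of $B_K$ is within flat distance $3K/2$ of $\zeta_-$ or $\zeta_+$. Also, $|\alpha|/2\le\lambda(0)\le|\alpha|$.
\item[(d)] If $\Gamma$ is $\gamma$, $\partial\mathcal H$, a circle, or a level curve $|\phi_A|=s<1$, then
\[
\int_{\Gamma\cap\{\lambda\ge K\}}|\psi\,d\xi|\le \frac CK .
\]
\end{itemize}
\end{lemma}

The zeros will be detected with the following lemma.

\begin{lemma}\label{lem:rect}
For each $L\ge3$ there is $\eta(L)>0$ with the following property. Let $\Pi=\{|\Re(\xi-\xi_0)|\le L,\ y_1\le\Im\xi\le y_2\}$ be a rectangle containing $\xi_0$, on which $z$ is a holomorphic function of $\xi$ omitting $0$ and $\zeta_\pm$. Suppose that each point of $\Pi$ can be joined to $\xi_0$ in $\Pi$ by a path on which $\int|\psi\,d\xi|\le\eta(L)$. Let $q=\log|a_-/a_+|$ at $\xi_0$.
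\begin{itemize}
\item[(a)] If $|q|\le L$, there is $\xi_*$ with $|\Re(\xi_*-\xi_0)|\le L/2$ such that all zeros of $Y$ in $\Pi$ lie in the disks $|\xi-\xi_*-i\pi j|<1/2$, $j\in\mathbb Z$. Each of these disks that is contained in $\Pi$ has exactly one zero.
\item[(b)] If $|q|\ge3L$, then $Y$ has no zeros in $\Pi$.
\end{itemize}
\end{lemma}

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:map}}\label{sec:map}

For real $A<0$, let $G_A$ be the domain bounded by the loop, or by the two trajectories joining $\zeta_\pm$. The function $\phi_A=\exp(-A^{-1}\int_{\zeta_-}^zR\,dt/t)$ is holomorphic in $G_A$, has a single simple zero, and has modulus one on the boundary. Hence it maps $G_A$ conformally onto the disk. The point $\Phi_A(e^{-2\pi is})$ starts at $\zeta_-$ along $\gamma$ with speed $|A|$, which gives \eqref{tri}.

Let $\Im A>0$. In $\mathcal T$ put
\[
\tau(z)=-\frac1{2\pi i}\int_{\zeta_-}^z\frac{R(t)}{t}\,dt,
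\]
starting from the corner between $\sigma_0$ and $\gamma$. This function maps $\mathcal T$ onto a horizontal strip, and $|d\tau|$ is the length element of $d_A$. Since $\tau\to+\infty$ along $\sigma_+$, the arcs $\sigma_0,\gamma,\sigma_+$ go to $(-\infty,0)$, $[0,1]$, $(1,\infty)$. By \eqref{cauchy}, $\mathcal T$ is then on the right of $\gamma$, so the strip lies below the real axis.

Passing from one bank of $\sigma_0$ to the other takes one turn around the origin, which changes $\tau$ by $\pm A$. Thus the strip is $-\Im A<\Im\tau<0$, and for $\tau\le0$ the boundary points $\tau$ and $\tau-A$ represent the same $z$. Let $G_A$ consist of $0$, of the open arc $\sigma_0$, and of the part of the strip to the left of the segment $[0,-A]$. Then $\phi_A=e^{2\pi i\tau/A}$ maps $G_A$ conformally onto the disk. The points $\gamma(t)$ and $\Phi_A(e^{-2\pi is})$ correspond to $\tau=t$ and $\tau=-sA$ in the closed strip, and \eqref{tri} follows. \qed

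\medskip
We record two further facts for later use.

First, let $-1<\Re A<0$ and $t_0=-\Re A$. Close the arc $\gamma([0,t_0])$ with the vertical segment from $\tau=t_0$ to $\tau=-A$. The result is a Jordan curve $\Lambda$, and the added segment ends at $\zeta_-$ and has flat length $\pi\Im\alpha$. The interior of $\Lambda$ consists of $G_A$ and the triangle with vertices $0,t_0,-A$, whose points are within flat distance $\pi\Im\alpha$ of $\gamma$. The arc $\gamma((t_0,1])$ is outside $\Lambda$. For real $A$, $\Lambda$ is the loop.

Second, for $|z|\le|\zeta_-|$ define
\[
\tilde\phi(z)=\phi_A'(0)\,z\exp\int_0^z\Bigl(\sqrt{1-t/\zeta_-}\,\sqrt{1-t/\zeta_+}-1\Bigr)\frac{dt}t ,
\]
with principal roots. It agrees with $\phi_A$ near $0$. The product of the roots has positive real part in the open disk, so $|\tilde\phi|$ increases along radii. The set where $|\tilde\phi|<1$ is thus star-shaped, and $\Phi_A\circ\tilde\phi$ is the identity on it. Therefore
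\begin{equation}\label{tilde1}
|z|\le|\zeta_-|,\ |\tilde\phi(z)|<1\quad\Longrightarrow\quad z\in G_A,\ \ \phi_A(z)=\tilde\phi(z).
\end{equation}
Since $\zeta_-\notin G_A$, we have $|\tilde\phi(\zeta_-)|\ge1$. If $|\tilde\phi|>1$ on the whole circle, then $\overline{G_A}$ lies in the open disk, contrary to $\zeta_-\in\partial G_A$. Hence
\begin{equation}\label{tilde2}
\min_{|z|=|\zeta_-|}|\tilde\phi(z)|\le1\le|\tilde\phi(\zeta_-)|,\qquad\text{and so}\qquad|\Phi_A'(0)|\asymp|\zeta_-|,
\end{equation}
because the integral defining $\tilde\phi$ is bounded by an absolute constant.

\subsection{Proof of Lemmas \ref{lem:geom} and \ref{lem:rect}}

Let $\rho=\min_\pm|z-\zeta_\pm|$. We have $|D|\le|z-\zeta_\pm|(|z-\zeta_\pm|+b)$ for both signs, and $|D|\ge\rho(\rho+b)/3$. Consequently
\begin{equation}\label{lam}
\lambda(z)\asymp\frac{N|D|^{1/2}\rho}{\rho+|z|}\asymp\ell_\pm(\rho),
\end{equation}
where the sign is that of the nearer point $\zeta_\pm$. Note also that
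\begin{equation}\label{growth}
\tfrac12\le s\,\ell_\pm'(s)/\ell_\pm(s)\le2 .
\end{equation}

(a) By \eqref{psi}, $|\psi|\le7|z|(\rho+|z|)/(N^2\rho^2|D|)$. With \eqref{lam}, this gives (a) and also
\begin{equation}\label{psidz}
|\psi\,d\xi|\le\frac{C\,|dz|}{\rho\lambda}.
\end{equation}

(b) Let $d$ be the Euclidean distance from $z_0$ to $\{0,\zeta_\pm\}$. In the disk $|z-z_0|\le d/2$ we have $|\xi''/\xi'|\le C/d$ and $\lambda\asymp\lambda(z_0)$. So $\xi$ is univalent in a disk of radius $cd$, and the image contains a square of side $c\,d\,|\xi'(z_0)|\asymp\lambda(z_0)$. In the square, $v$ is subharmonic and Lipschitz, with gradient $(\pm1,0)$ almost everywhere. It is therefore a convex function of the horizontal coordinate with slopes $\pm1$. Such a function has at most one corner, and $\gamma$ is the support of $\Delta v$.

(c) By \eqref{growth}, the non-admissible numbers form two open intervals, each with ratio of endpoints at most $16$. They cannot cover $[K,256K]$. If $K$ is admissible and $|z-\zeta_\pm|=\rho_\pm$, then $|z|\ge(\rho_\pm+|\zeta_\pm|)/3$, so $|\xi'|\le3K/(2\rho_\pm)$. This bounds the length of the circles. If $\rho_\pm\le|\zeta_\pm|/2$, the same bound for $|\xi'|$ holds in the whole disk.

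Next, $\ell_\pm(|\zeta_\pm|)=\frac N2|\zeta_\pm|^{1/2}(|\zeta_\pm|+b)^{1/2}\ge|\alpha|/2$, and $\ell_-(|\zeta_-|)\le|\alpha|$. This gives the bounds on $\lambda(0)$. It also shows that $\rho_\pm\le|\zeta_\pm|/2$ when $|\alpha|\ge8K$.

To bound the length of $\gamma\cap B_K$ we may enlarge $K$ and assume it admissible. Apply Green's formula in each disk to the single-valued field $\nabla v$. Its flux through the circle is at most $3\pi K$. Its divergence is twice the flat length on $\gamma$, plus a mass $\pi\Re\alpha$ at the origin. The origin is in the disk only if $|\alpha|\le2K$.

(d) We claim that the Euclidean length of $\Gamma$ in any disk $|z-\zeta_\pm|\le s$ is at most $Cs$. This is clear for circles. In the other cases there is, locally off the origin, a subharmonic function $u$ with $|\nabla u|\le|\xi'|$ such that $\Delta u$ dominates the flat length on $\Gamma$. For $\gamma$ take $u=v$. For $\partial\mathcal H$ take the flat distance to $\partial\mathcal H$ in $\mathcal H$, extended by zero. For a level curve take $\frac{|\alpha|}2\log^+(s/|\phi_A|)$ in $G_A$, extended by zero.

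With $z_0$ and $d$ as in (b), $|\xi'|$ is comparable to a constant in $|z-z_0|\le d/2$. Integrating $\Delta u$ against a cutoff function shows that $\Gamma$ has length at most $Cd$ in $|z-z_0|\le d/4$. The disk $|z-\zeta_\pm|\le s$, less the points $0,\zeta_\pm$, is covered by such disks, with boundedly many for each dyadic value of $d\le s$. This proves the claim.

Now sum \eqref{psidz} over dyadic annuli about $\zeta_\pm$. By \eqref{lam} and \eqref{growth}, the integral in (d) is at most
\[
C\sum_\pm\sum_{j\ge0}\frac1{\ell_\pm(2^j\rho_\pm(K))}\le \frac CK .
\]
This proves Lemma \ref{lem:geom}.

For Lemma \ref{lem:rect}, put $c_\pm=a_\pm e^{\mp(\xi-\xi_0)}$. By \eqref{system}, $|dc_\pm|\le e^{2L}\max(|c_+|,|c_-|)\,|\psi\,d\xi|$ in $\Pi$. If $\eta e^{2L}\le1$, Gronwall's inequality gives
\[
Y=a_+(\xi_0)e^{\xi-\xi_0}+a_-(\xi_0)e^{\xi_0-\xi}+O(\eta e^{3L}M),\qquad M=\max_\pm|a_\pm(\xi_0)|.
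\]
The zeros of the main term form a progression $\xi_*+i\pi\mathbb Z$ with $\Re(\xi_*-\xi_0)=q/2$ (there are none if $q$ is infinite). At points of $\Pi$ at distance at least $1/2$ from them, the main term has modulus at least $ce^{-L}M$. Both statements follow from this and Rouch\'e's theorem. \qed

\subsection{Proof of Theorem \ref{thm:strong}}

Let $\Omega_\infty(K)$ and $\Omega_0(K)$ be the components of $\overline\C\setminus(\gamma\cup B_K)$ that contain $\infty$ and $0$. They may coincide, and $\Omega_0(K)$ is empty if $0\in B_K$.

\begin{lemma}\label{lem:amp}
Let $K\ge256$.
\begin{itemize}
\item[(a)] Outside $B_{256}$, $\ -C(1+d^*(z,\gamma))\le F(z)\le C$.
\item[(b)] $|g-1|\le C/K$ in $\Omega_\infty(K)$, and $|g-g(0)|\le C/K$ in $\Omega_0(K)$.
\item[(c)] Every $z\notin\gamma$ with $\lambda(z)\ge CK$ belongs to $\Omega_\infty(K)\cup\Omega_0(K)$.
\item[(d)] If $z\notin\gamma$ and $\lambda(z)\ge C$, then $|h(z)|\le C\bigl(e^{-2d^*(z,\gamma)}+\lambda(z)^{-2}\bigr)$.
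\item[(e)] If $|\alpha|\ge1$, then $|g(0)|\asymp\delta$.
\end{itemize}
\end{lemma}

Theorem \ref{thm:strong} follows from (b)--(d) with $K=c\lambda(z)$. Indeed, $p=\Psi(g+h)$ off $\gamma$, and $p=\Psi_lg_l+\Psi_rg_r$ on $\gamma$ by \eqref{jump}.

\begin{proof}
(a) Choose an admissible $K_0\in[1,256]$, and let
\[
X=\partial B_{K_0}\cup\bigl((\gamma\cup\partial\mathcal H)\setminus B_{K_0}\bigr).
\]
This set is connected: $\gamma\cup\partial\mathcal H$ is connected, and a path through $B_{K_0}$ can be diverted along its boundary. By \eqref{dF} and Lemma \ref{lem:geom}(c),(d), the total variation of $F$ on $X$ is at most $C$. Since $X$ is unbounded and $F(\infty)=0$, we get $|F|\le C$ on $X$.

The maximum principle for $g$ and $h$, in each component of $\overline\C\setminus(\gamma\cup B_{K_0})$, gives the upper bound. For the lower bound, follow an almost shortest path from $z$ to $\gamma$ until it first meets $X$. On the way, $|dF|\le C|d\xi|$.

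(b) The set $\gamma\cup B_K$ is connected, so each component $\Omega$ of its complement is simply connected. Going once around $\partial\Omega$, we cover each arc of $\gamma$ at most twice and each arc of $\partial B_K$ at most once. By (a), \eqref{dg} and Lemma \ref{lem:geom}(d), the variation of $g$ along this circuit is at most $C/K$. By the maximum principle, any two values of $g$ in $\Omega$ differ by at most $C/K$.

(c) We may enlarge $K$ and assume it admissible. Let $\Omega$ be a component containing neither $0$ nor $\infty$. Then $v$ has a single-valued harmonic branch in $\Omega$. It is constant on each boundary arc lying on $\gamma$, so its oscillation in $\Omega$ is at most $6\pi K$.

Suppose that $z\in\Omega$ and $\lambda(z)\ge CK$. In the chart of $z$, move horizontally in the direction in which $v$ increases. By Lemma \ref{lem:geom}(b) we meet neither $\gamma$ nor $B_K$, and $v$ increases by $c\lambda(z)>6\pi K$. This is a contradiction.

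(d) Move instead in the direction in which $v$ decreases, over the flat length $s=\min\{d^*(z,\gamma),c\lambda(z)\}$. By \eqref{dg} and (a),
\[
|h(z)|\le Ce^{-2s}+C\lambda(z)^{-2}\int_0^se^{-2t}\,dt .
\]

(e) Let $\omega(y)=\min\{1,\dist(y,\{0,-1,-2,\dots\})\}$. Stirling's formula and the reflection formula give
\[
|\Gamma(x+\tfrac12)|\asymp|x^xe^{-x}|/\omega(x+\tfrac12),\qquad0\le\arg x\le\pi .
\]
Now $p(0)=\Gamma(n+\alpha+1)/(n!\,\Gamma(\alpha+1))$ and $\omega(\alpha+1)/\omega(n+\alpha+1)\asymp\delta$, this quotient being extended by continuity at the integers below $-n$. With $U(z)=\int\log|z-t|\,d\mu_A(t)$, we obtain
\[
|p(0)|\asymp\delta|\alpha|^{-1/2}\bigl|(1+A)^{1+A}A^{-A}\bigr|^N,\qquad|\Psi(0)|\asymp|\alpha|^{-1/2}e^{N(1+U(0))}.
\]
Thus $|g(0)|\asymp\delta e^{NE(A)}$, where
\[
E(A)=\Re\bigl[(1+A)\log(1+A)-A\log A\bigr]-1-U(0)
\]
depends only on $A$. We show that $E(A)=0$.

Fix $A\notin[-1,0]$, put $\alpha=NA$ and let $n\to\infty$. Then $\delta=1$ eventually. The set $\gamma$ is a Jordan arc missing $0$, and $B_K$ shrinks to $\{\zeta_\pm\}$, so eventually $0\in\Omega_\infty(K)$. By (b) with a large $K$, $|g(0)|\asymp1$. Hence $E(A)=0$.

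For $-1\le A<0$, the equation $zH^2+(A-z)H+1=0$ shows that
\[
\Re(zH)-\log|H|+(1+A)\log|1-H|-1
\]
has the same gradient as $U$ off $\gamma$ (omit the third term if $A=-1$). The difference of the two functions vanishes at infinity. Since $H$ is continuous at $\zeta_-$, it also vanishes inside the loop. Putting $z=0$ and $H(0)=-1/A$ gives $E(A)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We must show that $d^*(z_j,\hat z_j)=O(1)$. The zeros along $\gamma$ are counted as follows.

\begin{lemma}\label{lem:count}
Let $L\ge3$, let $K$ be large enough in terms of $L$, and let $t_0\in[0,1]$. Suppose that $\bigl|\log|g_l/g_r|\bigr|\le L$ at every point $\gamma(t)\notin B_K$ with $t\ge t_0$. Let $\mathcal Z$ be a set of $n-k'$ zeros of $p$, where $k'=Nt_0+O(1)$. Suppose that $\mathcal Z$ contains every zero outside $B_{cK}$ within flat distance $L$ of $\gamma([t_0,1])$, and that all of $\mathcal Z$ is within flat distance $O(1)$ of this arc. Then $\mathcal Z$ can be numbered $z_{k'+1},\dots,z_n$ so that $d^*(z_j,\gamma(j/N))=O(1)$. The last bound depends only on $K$, $L$ and the bounds in the hypotheses.
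\end{lemma}

\begin{proof}
Divide $\gamma([t_0,1])$ at the points $\gamma(j/N)$ into cells of flat length $\pi$, discarding the incomplete ones. A cell that meets $B_K$ lies in $B_{CK}$, so by Lemma \ref{lem:geom}(c) there are $O(K)$ such cells. The other cells form $O(K)$ arcs.

The charts along one of these arcs give a rectangle of half-width $L$ centered on the arc and lying outside $B_{cK}$. These rectangles overlap neither themselves nor each other, because $\gamma$ is a single segment in each chart. Any point of a rectangle is reached from a base point on the arc by moving along $\gamma$ and then horizontally. On such a path, $\int|\psi\,d\xi|\le C/K+CL/K^2$. By \eqref{jump}, Lemma \ref{lem:rect}(a) applies.

In this way, to all but $O(1)$ integers $j\in[Nt_0,n]$ we assign distinct zeros in $\mathcal Z$, at flat distance $O(1)$ from $\gamma(j/N)$. Only $O(1)$ elements of $\mathcal Z$ are left. Give each of them an index $j=Nt+O(1)$, where $t\ge t_0$ and $\gamma(t)$ is at flat distance $O(1)$ from it. For $Nt_0\le J\le n$, the number of zeros with index at most $J$ is then $J-k'+O(1)$. It remains to order $\mathcal Z$ by index.
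\end{proof}

Observe also that \eqref{tri} gives
\begin{equation}\label{shallow}
d^*(\hat z_j,\gamma(j/N))\le\log(1/\delta)+\pi\delta,\qquad 1\le j\le n .
\end{equation}
So if $\delta$ is bounded below, we may replace $\hat z_j$ by $\gamma(j/N)$.

We distinguish three cases. The absolute constants $\delta_0$, $C_0$ are fixed in the first case, and $C_1\ge C_0$ in the second.

\subsubsection{The case $\delta\le\delta_0$, $|\alpha|\ge C_0$}

Here $|\alpha+k|=\delta$. In $G_A$ we shift $\xi$ by a constant so that $\xi=\frac\alpha2\log\phi_A$; the formulas \eqref{dg} are not affected. Then $z$ is a holomorphic function of $\xi$, with period $i\pi\alpha$, in the half-plane where
\[
x:=\frac{|\alpha|}2\log\frac1{|\phi_A|}=\frac{|\Re\alpha|\Re\xi-\Im\alpha\Im\xi}{|\alpha|}>0 .
\]
The \emph{depth} $x$ is the flat distance to $\partial G_A$. By Lemma \ref{lem:geom}(c), the points with $x\ge2K$ are outside $B_K$ if $|\alpha|\ge8K$.

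The function $\log z$ is univalent in this half-plane. The Kraus--Nehari theorem \cite{Ne} says that the Schwarzian derivative of a function univalent in a half-plane is at most $3/(2x^2)$ in modulus, at distance $x$ from the boundary. By \eqref{psi}, $|\psi|\le3/(4x^2)$.

\medskip\noindent\emph{Step 1: an estimate along radii.}
Put $x_0=512$. Consider the part $x\ge x_0$ of a radius $\arg\phi_A=\text{const}$, and let $z^0$ be its initial point. On it, $\int|\psi\,d\xi|\le1/500$. Define
\[
h_0=h(z^0)e^{-2(\xi-\xi(z^0))},\qquad P=|g(0)|+|h_0| .
\]
Then $|h_0|=|h(z^0)|e^{-2\beta(x-x_0)}$, where $\beta=|\Re\alpha|/|\alpha|=1+O(\delta^2)$. So $P$ decreases with $x$, while $P|e^{2\xi}|$ increases.

Let $M=\sup|g+h|/P$, which is finite because $g(0)\ne0$. Integrate the first equation in \eqref{dg} from the origin, and the second from $z^0$. This shows that $|g-g(0)|$ and $|h-h_0|$ are both at most $MP/1000$. Hence $M\le1+M/500$, so $M\le2$, and
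\begin{equation}\label{radial}
|g-g(0)|+|h-h_0|\le\tfrac1{250}\bigl(|g(0)|+|h_0|\bigr).
\end{equation}
Since $d^*(z^0,\gamma)\le x_0+1$, Lemma \ref{lem:amp}(a) gives $|g|+|h|\asymp1$ at $z^0$. Also $|g(0)|\asymp\delta$. So \eqref{radial} implies $|h(z^0)|\asymp1$, provided $\delta_0$ is small.

At a zero of $p$ we have $g+h=0$, and \eqref{radial} forces $|h_0|\asymp\delta$. Therefore every zero of depth at least $x_0$ has depth
\[
x=x_*+O(1),\qquad x_*=\tfrac12\log(1/\delta).
\]

\medskip\noindent\emph{Step 2: the inner zeros.}
On the radius $\arg\phi_A=0$, take the point $\xi_0=x_*+O(1)$ where $|h_0|=|g(0)|$. There $\frac12\le|h/g|\le2$. Let
\[
\Pi=\{|\Re(\xi-\xi_0)|\le L_1,\ |\Im(\xi-\xi_0)|\le2\pi k\}.
\]
For $\xi$ in this range of heights, $x=\beta\Re\xi+O(1)$. So we can fix an absolute $L_1\ge3$ such that $\Pi$ contains all the zeros of depth at least $x_0$ in this range of heights.

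Each point of $\Pi$ is reached from $\xi_0$ by following the level curve of $|\phi_A|$ for at most three turns and then moving horizontally. By Lemma \ref{lem:geom}(d) and the bound for $\psi$, the integral of $|\psi\,d\xi|$ on this path is at most $\eta(L_1)$ if $\delta_0$ is small and $C_0$ is large. Apply Lemma \ref{lem:rect}(a), choosing $|\Im(\xi_*-\xi_0)|\le\pi/2$.

The strip $\pi/2\le\Im(\xi-\xi_*)<\pi/2+\pi|\Re\alpha|$ is a fundamental domain for the period. It contains the disks with $j=1,\dots,k$ and misses the others. Hence $p$ has exactly $k$ zeros of depth at least $x_0$, at points $\xi=x_*+i\pi j+O(1)$. The point $\hat z_j$ corresponds to
\[
\xi=\frac{\alpha}{2k}(\log\delta-2\pi ij)=x_*+i\pi j+O(1).
\]
This proves the theorem for $j\le k$.

\medskip\noindent\emph{Step 3: the remaining zeros.}
Let $\mathcal Z$ be the set of the other $n-k$ zeros, and let $t_0=-\Re A$ and $\Lambda$ be as in Section \ref{sec:map}. Fix $L\ge x_0+1$ so large that $Ce^{-2L}\le1/4$ in Lemma \ref{lem:amp}(d). Then fix $K$ large in terms of $L$, and $K'$ large in terms of $K$. Finally, decrease $\delta_0$ and increase $C_0$ as needed.

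The segment that closes $\Lambda$ has flat length less than $1$ and ends at $\zeta_-$, so it lies in $B_K$ by Lemma \ref{lem:geom}(b). Thus $\Omega_0(K)$ is inside $\Lambda$ and $\Omega_\infty(K)$ is outside. Consider a point $\gamma(t)$ where $\lambda\ge CK$, and apply Lemma \ref{lem:amp}(b),(c),(e).
\begin{itemize}
\item If $t>t_0$, both sides of $\gamma$ belong to $\Omega_\infty(K)$, so $g_l$ and $g_r$ are close to $1$.
\item If $t<t_0$, the outer value of $g$ is close to $1$ and the inner value is $O(\delta+1/K)$. The modulus of their ratio exceeds $e^{3L}$.
\end{itemize}

Let $z\in\mathcal Z$ be outside $B_{K'}$. If $d^*(z,\gamma)>L$, then $|g(z)|=|h(z)|<1/2$, so $z\in\Omega_0(K)$. But a point inside $\Lambda$ at flat distance more than $x_0+1$ from $\gamma$ has depth at least $x_0$, and this contradicts $z\in\mathcal Z$. So $z$ lies in its chart on a horizontal segment of length at most $L$ starting at some $\gamma(t)$. Lemma \ref{lem:rect}(b) excludes $t<t_0$.

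The zeros in $B_{K'}$ are within flat distance $3K'/2$ of $\zeta_\pm$, and $d^*(\zeta_-,\gamma(t_0))<1$. Hence all of $\mathcal Z$ is within flat distance $O(1)$ of $\gamma([t_0,1])$. The $k$ inner zeros are at flat distance more than $L$ from $\gamma$ when $\delta_0$ is small. Lemma \ref{lem:count}, with $k'=k$ and with $K'$ in place of $K$, completes this case.

\subsubsection{The case $\delta>\delta_0$, $|\alpha|\ge C_1$}\label{sec:generic}

Now $|g(0)|\asymp1$. By Lemma \ref{lem:amp}(b),(c), there is $K$ such that $|g|\asymp1$ outside $B_K$, including both sides of $\gamma$. At a zero, $|g|=|h|$. So by Lemma \ref{lem:amp}(d), if $L$ and then $K$ are chosen large, every zero outside $B_K$ is within flat distance $L$ of $\gamma$, and $\bigl|\log|g_l/g_r|\bigr|\le L$ on $\gamma\setminus B_K$.

Take $C_1\ge\max\{C_0,8K\}$. Then the zeros in $B_K$ are within flat distance $3K/2$ of $\zeta_\pm$. Apply Lemma \ref{lem:count} with $t_0=k'=0$ to the set of all zeros, and use \eqref{shallow}.

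\subsubsection{The case $|\alpha|<C_1$}

For large $K$ we have $0\in B_K$, so $\Omega_0(K)$ is empty. As in Section \ref{sec:generic}, we can fix $L$ and $K$ such that $g$ is close to $1$ outside $B_K$ and the zeros outside $B_K$ are within flat distance $L$ of $\gamma$.

To treat $B_K$, put $u=N^2z$. We have $|\zeta_-|\le C_1^2/N^2$ and $|\zeta_+|\asymp1$. The disk of $B_K$ about $\zeta_-$ lies in $|u|\le C$. The disk about $\zeta_+$ has flat radius at most $3K/2$, unless $\rho_+>|\zeta_+|/2$; in that event $N$ is bounded, and this disk also lies in $|u|\le C$.

For $|u|\le C$ we have $|D|\le C/N^2$, and therefore $|d\xi|\le C|du/u|$. An annulus $c\le|u|\le C$, with $c\le1$ and $C\ge C_1^2$, thus has bounded flat diameter, and it meets $\gamma$. So for any fixed $c>0$, all zeros with $|u|\ge c$ are within flat distance $O(1)$ of $\gamma$.

For the zeros nearer to the origin we use \eqref{expl} in the form
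\[
\frac{p(z)}{p(0)}=\sum_{j=0}^n\frac{(-n)_j}{N^j}\,\frac{u^j}{(\alpha+1)_j\,j!}.
\]
Suppose first that $\delta<\delta_1$, where $\delta_1$ is a small constant. Then $1\le k\le C_1+1$, and for $|u|\le1$,
\[
\frac{p(z)}{p(0)}=1+O(u)+\frac{c_ku^k}{\alpha+k}\bigl(1+O(u)\bigr),\qquad|c_k|\asymp1 .
\]
For suitable $c$ and $\delta_1$, Rouch\'e's theorem gives exactly $k$ zeros in $|u|\le c$, and they satisfy $|u|\asymp\delta^{1/k}$. By \eqref{tilde2} and Koebe's growth theorem, $|N^2\hat z_j|\asymp\delta^{1/k}$ for $j\le k$ as well. These $2k$ points lie in an annulus of bounded flat diameter.

On $|u|\le1$, $\lambda$ is bounded independently of $K$, so we may assume that these $k$ zeros are in $B_{cK}$. Lemma \ref{lem:count}, with $t_0=0$ and $k'=k$, then applies to the other zeros.

If $\delta\ge\delta_1$, then $|p(z)/p(0)-1|\le e^{|u|/\delta_1}-1<1$ for $|u|\le\delta_1/2$. This disk has no zeros, so we apply Lemma \ref{lem:count} to all the zeros and use \eqref{shallow}. Theorem \ref{thm:main} is proved. \qed

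\subsection{Proof of Theorem \ref{thm:szego} and Corollary \ref{cor}}

The comparison points are bounded and $N/n=1+O(1/n)$, so we may work with the zeros of $p$. We have $|1+A|\le\eps$ and $|\zeta_\pm-1|\le3\sqrt\eps$. Hence $|D(t)|^{1/2}\ge|t-1|-3\sqrt\eps$. For large $T$, a path that leaves the disk of radius $T\sqrt\eps\le1$ about a point $z$ with $|z|\le2$ therefore has $d_A$-length at least $cT\sqrt\eps\,(|z-1|+T\sqrt\eps)$. Writing $e(z)=\sqrt\eps\,(|z-1|+\sqrt\eps)$, we conclude that for small $\eps_0$,
\begin{equation}\label{euclid}
|z|\le2,\quad d_A(z,z')=O(e(z))\quad\Longrightarrow\quad|z-z'|=O(\sqrt\eps).
\end{equation}

We next show that, for some real $\theta$,
\begin{equation}\label{compare}
|\Phi_A(e^{i\theta}w)-\Phi(w)|\le C\sqrt\eps,\qquad|w|\le1 .
\end{equation}
Let $\phi(z)=ze^{1-z}$. For $|t|\le|\zeta_-|$, both numbers $1-t/\zeta_\pm$ lie in the closed right half-plane and equal $1-t+O(\sqrt\eps\,|t|)$. The product of their principal roots therefore also equals $1-t+O(\sqrt\eps\,|t|)$. Integrating from $\zeta_-$, we obtain
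\[
\log(\tilde\phi/\phi)(z)=c_0+O(e(z)),\qquad|z|\le|\zeta_-|,
\]
for some constant $c_0$. Now $\log|\phi(\zeta_-)|=O(\eps)$, and on the circle $|z|=|\zeta_-|$,
\[
\log|\phi(z)|=(\log|z|+1-|z|)+(|z|-\Re z)\ge c|z-1|^2-C\eps .
\]
The two inequalities in \eqref{tilde2} then give $\Re c_0=O(\eps)$. Put $\theta=\Im c_0$.

Given $w\neq0$, let $z=\Phi(w)$ and $z'=(1-T\sqrt\eps)z$, where $T$ is a large absolute constant. Then $|z'|<|\zeta_-|$. On $\overline{G_{-1}}$ we have $1-\Re z\ge c|1-z|$, because $\Gamma_0$ lies in the closed unit disk and has a right-angled corner at $1$. So
\[
\log|\phi(z')|\le-cT\sqrt\eps\,|1-z|-T^2\eps/2 ,
\]
and $|\tilde\phi(z')|<1$ if $T$ is large enough. By \eqref{tilde1}, $z'\in G_A$ and $\phi_A(z')=e^{i\theta}w\exp O(e(z))$. In $G_A$ the length element of $d_A$ is $\frac{|A|}{2\pi}|d\log\phi_A|$. Thus $d_A(z',\Phi_A(e^{i\theta}w))=O(e(z))$, and \eqref{euclid} yields \eqref{compare}.

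We have $|m+\alpha|\le n\eps$ and $n-m\le2n\eps$. Also, either $k=m$, or $k=0$ and $\delta\ge1/4$. In both cases Theorem \ref{thm:main} and \eqref{tri} give
\[
d_A\bigl(z_j,\Phi_A(\delta^{1/m}e^{-2\pi ij/m})\bigr)\le C\eps\quad(j\le m),\qquad d_A(z_j,\zeta_+)\le C\eps\quad(j>m).
\]
After renumbering, we may replace $e^{-2\pi ij/m}$ by $e^{i\theta}e^{2\pi ij/m}$ at the cost of $O(1/n)$. The stated bounds follow from \eqref{euclid} and \eqref{compare}.

Suppose now that $\eps\to0$ and $|n+\alpha|\to\infty$. Then $|1+A|\sim\eps$ and $k<n$, so Theorem \ref{thm:main} provides a zero at $d_A$-distance $O(1/n)=o(\eps)$ from $\zeta_+$. For $s\le1$, reaching the circle $|z-\zeta_+|=s\sqrt\eps$ from $\zeta_+$ takes $d_A$-length at least $cs^{3/2}\eps$. So this zero equals
\[
\zeta_++o(\sqrt\eps)=1+2\sqrt{1+A}+o(\sqrt\eps),\qquad|\arg\sqrt{1+A}|\le\pi/2 .
\]
Near $1$, the set $\overline{G_{-1}}$ lies in the sector $|\arg(1-z)|\le\pi/4+o(1)$. The distance from the zero to $\overline{G_{-1}}$ is therefore at least $(2\sin\frac\pi4-o(1))\sqrt\eps$. This proves Theorem \ref{thm:szego}.

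In Corollary \ref{cor} we have $\eps\to0$, $m/n\to1$ and $\dist(\alpha_n,\Sn)=o(n)$. So \eqref{limdist} is equivalent to $\delta^{1/m}\to e^{-r}$. The map $\Phi$ is continuous on the closed disk, and it carries the uniform probability measure on $|w|=e^{-r}$ to $\nu_r$. By Theorem \ref{thm:szego}, the counting measures converge to $\nu_r$ along any subsequence on which \eqref{limdist} holds, and the assertions about the location of the zeros follow. Every subsequence has a further subsequence of this kind, and the measures $\nu_r$ are distinct. This gives the converse. \qed

\begin{thebibliography}{99}

\bibitem{AMM} G. \'Alvarez, L. Mart\'{\i}nez Alonso and E. Medina, The Schwarz function and the shrinking of the Szeg\H{o} curve: electrostatic, hydrodynamic, and random matrix models, arXiv:2604.07832.

\bibitem{AMMT} M. J. Atia, A. Mart\'{\i}nez-Finkelshtein, P. Mart\'{\i}nez-Gonz\'alez and F. Thabet, Quadratic differentials and asymptotics of Laguerre polynomials with varying complex parameters, J. Math. Anal. Appl. 416 (2014), 52--80; arXiv:1311.0372.

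\bibitem{DK} D. Dai and A. B. J. Kuijlaars, Painlev\'e IV asymptotics for orthogonal polynomials with respect to a modified Laguerre weight, Stud. Appl. Math. 122 (2009), 29--83.

\bibitem{DO} C. D\'{\i}az Mendoza and R. Orive, The Szeg\H{o} curve and Laguerre polynomials with large negative parameters, J. Math. Anal. Appl. 379 (2011), 305--315; arXiv:1011.2017.

\bibitem{Du01} T. M. Dunster, Uniform asymptotic expansions for the reverse generalized Bessel polynomials, and related functions, SIAM J. Math. Anal. 32 (2001), 987--1013.

\bibitem{Du26} T. M. Dunster, Whittaker functions with one or both parameters large: simplified uniform asymptotic expansions involving Bessel and Airy functions, arXiv:2608.15374.

\bibitem{DGRS} T. M. Dunster, A. Gil, D. Ruiz-Antol\'{\i}n and J. Segura, Uniform asymptotic approximation and numerical evaluation of the reverse generalized Bessel polynomial zeros, arXiv:2510.14295.

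\bibitem{KKMM} T. Kriecherbauer, A. B. J. Kuijlaars, K. T.-R. McLaughlin and P. D. Miller, Locating the zeros of partial sums of $e^z$ with Riemann--Hilbert methods, Contemp. Math. 458 (2008), 183--195.

\bibitem{KM01} A. B. J. Kuijlaars and K. T.-R. McLaughlin, Riemann--Hilbert analysis for Laguerre polynomials with large negative parameter, Comput. Methods Funct. Theory 1 (2001), 205--233.

\bibitem{KM04} A. B. J. Kuijlaars and K. T.-R. McLaughlin, Asymptotic zero behavior of Laguerre polynomials with negative parameter, Constr. Approx. 20 (2004), 497--523.

\bibitem{MMO} A. Mart\'{\i}nez-Finkelshtein, P. Mart\'{\i}nez-Gonz\'alez and R. Orive, On asymptotic zero distribution of Laguerre and generalized Bessel polynomials with varying parameters, J. Comput. Appl. Math. 133 (2001), 477--487.

\bibitem{Ne} Z. Nehari, The Schwarzian derivative and schlicht functions, Bull. Amer. Math. Soc. 55 (1949), 545--551.

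\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{SV} E. B. Saff and R. S. Varga, On the zeros and poles of Pad\'e approximants to $e^z$. III, Numer. Math. 30 (1978), 241--266.

\bibitem{St} K. Strebel, \emph{Quadratic Differentials}, Springer, 1984.

\bibitem{Sz24} G. Szeg\H{o}, \"Uber eine Eigenschaft der Exponentialreihe, Sitzungsber. Berl. Math. Ges. 23 (1924), 50--64.

\bibitem{Sz75} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\end{thebibliography}

\end{document}
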